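\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\h}{\mathcal{H}}
\DeclareMathOperator{\supp}{supp}

\title{A short proof of the measurement criterion for time--varying
Multiple--Input Multiple--Output channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pfander showed that a time--varying Multiple--Input Multiple--Output (MIMO)
channel is identifiable if, at every receiving antenna, the spreading supports
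of the incoming subchannels have total area less than one, and that it is not
identifiable if this total exceeds one at some antenna. We give a short and
self-contained proof. The first statement comes down to one Vandermonde
determinant, and the second to a count of Hermite functions.
\end{abstract}

\section{Introduction}\label{section:intro}

A wireless channel superposes delayed and Doppler shifted copies of the
transmitted signal. Before the receiver can undo this distortion, it has to learn
the weights of these copies, that is, the spreading function of the channel, from
the response to a known pilot signal. Whether it can do so depends on the area of
the set on which the spreading function is known to be supported.

For Single--Input Single--Output (SISO) channels, Kailath \cite{Kai62} and Bello
\cite{Bel69} argued that the critical area is one. This was proven for rectangles
by Kozek and Pfander \cite{KP05}, and for general Jordan domains by Pfander and
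Walnut \cite{PW06}. The survey \cite{WPK15} recounts the history. A MIMO channel
with $N$ transmitting and $M$ receiving antennas is an $M{\times}N$ matrix of SISO
channels, and Pfander \cite{Pfa08} showed that the threshold one then applies to
the sum of the areas in each row.

The earlier proofs known to us use substantial tools in both directions.
Sufficiency rests on the existence of a vector in $\C^L$ any $L$ of whose cyclic
time--frequency shifts are linearly independent, the so-called full spark
property. Lawrence, Pfander and Walnut \cite{LPW05} derived this for prime $L$
from Chebotarev's theorem on the minors of the Fourier matrix, and Malikiosis
\cite{Mal15} proved it for all $L$. The later treatment \cite{PW16} builds on
these results, and the recent explicit full spark vectors of \cite{Li26} are
obtained from those of \cite{Mal15}. The necessity proof in \cite{Pfa08} follows
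a scheme from \cite{KP05,PW06}, which is used again in \cite{Pfa13}. It combines a
Riesz sequence of operators, the Lyubarskii--Seip--Wallst\'en theorem on Gaussian
Gabor frames, decay estimates in time and in frequency, and an instability theorem
for bi-infinite matrices with a slanted diagonal.

In this paper we prove Pfander's theorem in full, for arbitrary tempered
distributions as pilots, without any of these tools. For sufficiency, we note that
area less than one leaves a fixed proportion of the $L$ available equations to
spare, while only $O(\sqrt L)$ equations are affected by the cyclic wrap-around.
If we discard these, then the weights $2^{k^2}$ turn the remaining ones into a
Vandermonde system. For necessity, we write down $d$ channels whose outputs lie
almost in the span of the first $d-1$ Hermite functions, so that some combination
of them has almost no output. The estimate needed for this is the triangle
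inequality, applied to the creation operator. Beyond linear algebra, we use only
Parseval's identity and textbook facts on Schwartz functions and the Hermite
basis.

Several ideas are taken from earlier work. Periodically weighted delta trains and
the passage to a finite linear system are due to Pfander and Walnut
\cite{PW06,PW16}. The reduction of MIMO sufficiency to the SISO case is from
\cite{Pfa08}. Weights of the form $\theta^{k^2}$ appear in \cite{Mal15}. That
time--frequency shifts of a Gaussian are exponentials times that Gaussian is a
classical device \cite{HRT96}; Aubel and B\"olcskei \cite[Section V]{AB15} use it
to obtain a Vandermonde system for channels with finitely many scatterers. In the
necessity proof, modulated bump functions serve as spreading functions, as they do
in \cite{KP05,PW06,Pfa08}. Comparing dimensions is Kailath's original idea, and it
underlies the density theorems of Landau \cite{Lan67} and of Ramanathan and Steger
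\cite{RS95}. That the first $d$ Hermite functions occupy a disc of area $d$ in the
time--frequency plane is also well known \cite{Dau88}. Our contribution is the two
shortcuts described in the previous paragraph.

Section~\ref{section:prelim} fixes notation and Section~\ref{section:results}
states the theorem. Its two parts are proven in Sections~\ref{section:sufficient}
and~\ref{section:necessary}. The appendix verifies two routine formulas.

\section{Preliminaries and Notation}\label{section:prelim}

We write $\mu$ for Lebesgue measure on $\R^2$, $\Sc$ for the Schwartz class, and
$\Sc'$ for the tempered distributions. The pairing
$\langle f,g\rangle=f(\overline g)$ of $\Sc'$ with $\Sc$ extends the inner product
of $L^2$. Time and frequency shifts are $T_tf(x)=f(x-t)$ and
$M_\nu f(x)=e^{2\pi i\nu x}f(x)$.

The operator with \emph{spreading function} $\eta\in L^2(\R^2)$ and its integral
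kernel are
\[
  H_\eta=\iint\eta(t,\nu)\,T_tM_\nu\,d\nu\,dt,\qquad
  \kappa_\eta(x,y)=\int\eta(x-y,\nu)\,e^{2\pi i\nu y}\,d\nu .
\]
By Plancherel's theorem, every Hilbert--Schmidt operator on $L^2(\R)$ is of this
form for a unique $\eta$, and $\|H_\eta\|_{HS}=\|\eta\|_{L^2}$.\footnote{Using
$M_\nu T_t$ in place of $T_tM_\nu$ multiplies $\eta$ by a unimodular function, and
so changes neither its support nor its norm.} If $\eta$ has compact support, then
$H_\eta f\in\Sc'(\R)$ is defined for every $f\in\Sc'(\R)$ by
\begin{equation}\label{eq:weak}
  \langle H_\eta f,g\rangle=\iint\eta(t,\nu)\,\langle T_tM_\nu f,g\rangle\,d\nu\,dt,
  \qquad g\in\Sc(\R).
\end{equation}
We set $\|H_\eta f\|_{L^2}=\infty$ if this distribution is not in $L^2(\R)$. In the
two cases that we need, \eqref{eq:weak} amounts to applying $f$ to the kernel; see
the appendix.

\begin{lemma}\label{lemma:kernel}
Let $\eta\in L^2(\R^2)$ have compact support.
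\begin{enumerate}
\item[(a)] If $f=\sum_{k\in\Z}c_k\delta_{k/K}$ with $K>0$ and $(c_k)$ bounded, then
$H_\eta f(x)=\sum_k c_k\,\kappa_\eta(x,k/K)$.
\item[(b)] If $\eta$ is smooth and $f\in\Sc'(\R)$, then
$H_\eta f(x)=f(\kappa_\eta(x,\cdot))$. This function lies in $\Sc(\R)$, and it
depends continuously on $\eta$ with respect to the Schwartz topologies.
\end{enumerate}
\end{lemma}

A MIMO channel is an $M{\times}N$ matrix $\bm H=(H_{\eta_{mn}})$. It acts on
$\bm f=(f_1,\dots,f_N)$ by $(\bm H\bm f)_m=\sum_nH_{\eta_{mn}}f_n$, and we put
\[
  \|\bm H\|_{HS}^2=\sum_{m,n}\|\eta_{mn}\|_{L^2}^2,\qquad
  \|\bm H\bm f\|_{L^2}^2=\sum_m\|(\bm H\bm f)_m\|_{L^2}^2 .
\]
Given a matrix $\bm S=(S_{mn})$ of subsets of $\R^2$, the class $\h_{\bm S}$
consists of all $\bm H$ with $\supp\eta_{mn}\subseteq S_{mn}$ for all $m,n$. For
$M=N=1$ and a single set $U$ we write $\h_U$.

\begin{definition}
A set $S\subseteq\R^2$ is a \emph{Jordan domain} if it is bounded and
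$\mu(\partial S)=0$.
\end{definition}

Thus a Jordan domain has the same measure as its interior and as its closure.

\section{Statement of Results}\label{section:results}

\begin{definition}
We say that $\bm f\in\Sc'(\R)^N$ \emph{identifies} $\h_{\bm S}$ if there are
$A,B>0$ with
\[
  A\|\bm H\|_{HS}\le\|\bm H\bm f\|_{L^2}\le B\|\bm H\|_{HS}
  \qquad\text{for all }\bm H\in\h_{\bm S}.
\]
The class $\h_{\bm S}$ is \emph{identifiable} if some $\bm f$ identifies it.
\end{definition}

\begin{theorem}[Pfander {\cite[Theorem 3.2]{Pfa08}}]\label{theorem:main}
Let $\bm S=(S_{mn})$ be an $M{\times}N$ matrix of Jordan domains.
\begin{enumerate}
\item If $\sum_{n=1}^N\mu(S_{mn})<1$ for every $m$, then $\h_{\bm S}$ is
identifiable.
\item If $\sum_{n=1}^N\mu(S_{mn})>1$ for some $m$, then $\h_{\bm S}$ is not
identifiable.
\end{enumerate}
\end{theorem}

The pilots in our proof of part 1 are explicit. In part 2 we show, as does
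\cite{Pfa08}, that the lower inequality fails for every $\bm f\in\Sc'(\R)^N$,
whether or not the upper one holds.

\section{Proof of Theorem \ref{theorem:main}, part \textit{1}}
\label{section:sufficient}

For $K\in\N$ we set $L=K^2$ and
\begin{equation}\label{eq:pilot}
  f=\sum_{k\in\Z}c_k\,\delta_{k/K},\qquad
  \text{where $(c_k)$ is $L$--periodic and $c_k=2^{k^2}$ for $0\le k<L$.}
\end{equation}

\begin{lemma}\label{lemma:vandermonde}
Let $w\in\N$ and $\Gamma\subseteq\{-w,\dots,w\}^2$. If $|\Gamma|+2w<L$, then the
matrix
\[
  G=\big(c_{j-q}\,e^{2\pi ipj/L}\big)_{0\le j<L,\ (q,p)\in\Gamma}
\]
has linearly independent columns.
\end{lemma}

\begin{proof}
Keep only the $|\Gamma|$ consecutive rows $w\le j<w+|\Gamma|$. In these rows
$0\le j-q<L$, so the entries are
\[
  2^{(j-q)^2}e^{2\pi ipj/L}=2^{j^2}\cdot z_{q,p}^{\,j}\cdot 2^{q^2},
  \qquad z_{q,p}=4^{-q}e^{2\pi ip/L}.
\]
Up to nonzero row and column factors, this is the square Vandermonde matrix with
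nodes $z_{q,p}$. The nodes are distinct: the modulus determines $q$, and the
argument determines $p$ because $2w<L$.
\end{proof}

\begin{proposition}\label{prop:siso}
If $U\subseteq\R^2$ is compact and $\mu(U)<1$, then the pilot \eqref{eq:pilot}
identifies $\h_U$ for all sufficiently large $K$.
\end{proposition}

\begin{proof}
Let $Q=[0,\frac1K)^2$, and let $\Gamma$ be the set of $(q,p)\in\Z^2$ for which the
cell $Q+(\frac qK,\frac pK)$ meets $U$. These cells have area $1/L$ and lie within
distance $\sqrt2/K$ of the compact set $U$. Hence $|\Gamma|\le(\mu(U)+o(1))L$ as
$K\to\infty$, and $\Gamma\subseteq\{-w,\dots,w\}^2$ with $w=O(K)=o(L)$. So
Lemma~\ref{lemma:vandermonde} applies for all large $K$.

Given $H_\eta\in\h_U$, we collect the pieces of $\eta$ in the function
$v:Q\to\C^\Gamma$,
\[
  v_{q,p}(t,\nu)=e^{-2\pi i(\nu+\frac pK)\frac qK}\,
  \eta\big(t+\tfrac qK,\nu+\tfrac pK\big),
  \qquad\text{so that}\quad\iint_Q\|v\|^2=\|\eta\|_{L^2}^2 .
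\]
Each $x\in\R$ is uniquely of the form $x=t+\frac jK+lK$ with $t\in[0,\frac1K)$,
$j\in\{0,\dots,L-1\}$ and $l\in\Z$. In Lemma~\ref{lemma:kernel}(a) we substitute
$k=j+lL-q$ and cut the $\nu$--axis into intervals of length $\frac1K$. This gives,
for almost every $t$,
\begin{align*}
  H_\eta f\big(t+\tfrac jK+lK\big)
  &=\sum_{(q,p)\in\Gamma}c_{j-q}\int_0^{1/K}
    \eta\big(t+\tfrac qK,\nu+\tfrac pK\big)\,
    e^{2\pi i(\nu+\frac pK)(\frac{j-q}K+lK)}\,d\nu\\
  &=\int_0^{1/K}\big(Gv(t,\nu)\big)_j\;e^{2\pi i\nu(\frac jK+lK)}\,d\nu .
\end{align*}
For fixed $j$, the functions $\sqrt K\,e^{2\pi i\nu(\frac jK+lK)}$, $l\in\Z$, form
an orthonormal basis of $L^2[0,\frac1K]$. We apply Parseval's identity, sum over
$j$ and integrate over $t$ to obtain
\[
  \|H_\eta f\|_{L^2}^2=\frac1K\iint_Q\|Gv\|^2 .
\]
Since $G$ is a fixed injective matrix, the right hand side lies between two
positive constant multiples of $\iint_Q\|v\|^2=\|H_\eta\|_{HS}^2$.
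\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}, part 1]
Take $W$ so large that, for each $m$, the sets $\overline{S_{mn}}+(0,nW)$,
$n=1,\dots,N$, are pairwise disjoint. Their union $U_m$ is compact, and
$\mu(U_m)=\sum_n\mu(S_{mn})<1$. By Proposition~\ref{prop:siso}, one pilot $f$
identifies all of $\h_{U_1},\dots,\h_{U_M}$, say with common constants $A,B$.

Set $f_n=M_{nW}f$. Since $T_tM_\nu M_{nW}=T_tM_{\nu+nW}$, every
$\bm H\in\h_{\bm S}$ satisfies
\[
  (\bm H\bm f)_m=H_{\eta_m}f,\qquad
  \eta_m(t,\nu)=\sum_{n=1}^N\eta_{mn}(t,\nu-nW).
\]
The summands have disjoint supports in $U_m$. Therefore
\[
  A^2\sum_n\|\eta_{mn}\|_{L^2}^2\le\|(\bm H\bm f)_m\|_{L^2}^2
  \le B^2\sum_n\|\eta_{mn}\|_{L^2}^2,
\]
and we finish by summing over $m$.
\end{proof}

\begin{remark}
The unimodular weights $c_k=e^{ik^2}$, $0\le k<L$, work as well. The nodes are
then $e^{-2iq}e^{2\pi ip/L}$, which are distinct because $\pi$ is irrational.
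\end{remark}

\section{Proof of Theorem \ref{theorem:main}, part \textit{2}}
\label{section:necessary}

We use the creation operator $a$ on $\Sc(\R)$ and its formal adjoint,
\[
  a=x-\frac1{2\pi}\frac d{dx},\qquad a^*=x+\frac1{2\pi}\frac d{dx}.
\]
The Hermite functions $h_1,h_2,\ldots\in\Sc(\R)$, numbered so that
$h_1(x)=2^{1/4}e^{-\pi x^2}$, form an orthonormal basis of $L^2(\R)$ and satisfy
$a^*h_{l+1}=\sqrt{l/\pi}\,h_l$ \cite[Section 1.7]{Fol89}. Let $P_d$ be the
orthogonal projection onto $\{h_1,\dots,h_{d-1}\}^\perp$.

Two lemmas precede the proof. The first bounds $P_du$ in terms of $(a+\zeta)u$.
The second supplies channel outputs to which $a+\zeta$ can be applied any number
of times without changing the order of growth in $\zeta$.

\begin{lemma}\label{lemma:tail}
For $u\in\Sc(\R)$, $\zeta\in\C$ and $d\in\N$,
\[
  \|P_d(a+\zeta)u\|_{L^2}\ge\big(\sqrt{d/\pi}-|\zeta|\big)\,\|P_du\|_{L^2}.
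\]
\end{lemma}

\begin{proof}
We have
\[
  \|P_dau\|_{L^2}^2\ge\sum_{l\ge d}|\langle au,h_{l+1}\rangle|^2
  =\sum_{l\ge d}\frac l\pi\,|\langle u,h_l\rangle|^2
  \ge\frac d\pi\,\|P_du\|_{L^2}^2 .
\]
Now apply the triangle inequality.
\end{proof}

For $\xi\in\R^2$ we write $e_\xi(t,\nu)=e^{2\pi i(\xi_1t+\xi_2\nu)}$ and
$\zeta_\xi=\xi_2+i\xi_1$, so that $|\zeta_\xi|=|\xi|$.

\begin{lemma}\label{lemma:outputs}
For each $f\in\Sc'(\R)$ there is an $r\ge0$ with the following property. For all
$\psi\in C_c^\infty(\R^2)$ and $k\in\N$ there is a constant $C=C(f,\psi,k)$ with
\[
  \big\|(a+\zeta_\xi)^kH_{e_\xi\psi}f\big\|_{L^2}\le C\,(1+|\xi|)^r
  \qquad\text{for all }\xi\in\R^2 .
\]
\end{lemma}

\begin{proof}
Let $\eta\in C_c^\infty(\R^2)$. The formula for $\kappa_\eta$ gives
\[
  \partial_x\kappa_\eta=\kappa_{\partial_t\eta},\qquad
  (x-y)\,\kappa_\eta=\kappa_{t\eta},\qquad
  y\,\kappa_\eta=\tfrac i{2\pi}\,\kappa_{\partial_\nu\eta},
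\]
the last by integration by parts. By Lemma~\ref{lemma:kernel}(b), it follows that
$aH_\eta f=H_{D\eta}f$, where $D=t-\frac1{2\pi}(\partial_t-i\partial_\nu)$. The
product rule gives $(D+\zeta_\xi)(e_\xi\psi)=e_\xi D\psi$, and hence
\[
  (a+\zeta_\xi)^kH_{e_\xi\psi}f=H_{e_\xi D^k\psi}f .
\]
By the continuity in Lemma~\ref{lemma:kernel}(b), $\|H_\eta f\|_{L^2}$ is at most
a constant times a finite sum of Schwartz seminorms of $\eta$. Let $r$ be the
highest order of differentiation in these seminorms; it depends only on $f$. For
$\eta=e_\xi D^k\psi$, each of them is $O((1+|\xi|)^r)$, because $D^k\psi$ does not
depend on $\xi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}, part 2]
Fix $m$ with $\sum_n\mu(S_{mn})>1$, fix any $\bm f\in\Sc'(\R)^N$, and take an
integer $r$ that serves for all of $f_1,\dots,f_N$ in Lemma~\ref{lemma:outputs}.

For each $n$, take the cells of a fine square grid that lie in the interior of
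$S_{mn}$, and shrink them slightly. This yields closed squares $Q_1,\dots,Q_J$ of
a common side length $s$, with $Q_j$ in the interior of $S_{m,n(j)}$, such that
squares with the same index $n(j)$ are disjoint and
\[
  Js^2>1 .
\]
Choose $\psi_j\in C_c^\infty(\R^2)$ with $\psi_j=1$ on $Q_j$ and
$\supp\psi_j\subseteq S_{m,n(j)}$, such that functions with the same index $n(j)$
have disjoint supports.

For large $R$, consider the outputs
\[
  u_{j,\xi}=H_{e_\xi\psi_j}f_{n(j)}\in\Sc(\R),\qquad
  1\le j\le J,\quad\xi\in s^{-1}\Z^2,\quad|\xi|\le R .
\]
The number of index pairs $(j,\xi)$ is $d=(Js^2+o(1))\,\pi R^2$. As $Js^2>1$,
there is an $\epsilon>0$ with $\sqrt{d/\pi}-R\ge\epsilon R$ for all large $R$. We
apply Lemma~\ref{lemma:tail} $k=r+2$ times, and then Lemma~\ref{lemma:outputs}, to
get
\begin{equation}\label{eq:tail}
  \|P_du_{j,\xi}\|_{L^2}\le(\epsilon R)^{-k}\,
  \big\|(a+\zeta_\xi)^ku_{j,\xi}\big\|_{L^2}=O(R^{-2})
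\end{equation}
uniformly in $j$ and $\xi$.

A homogeneous system of $d-1$ linear equations in $d$ unknowns has a nonzero
solution. So there are coefficients with $\sum_{j,\xi}|\sigma_{j,\xi}|^2=1$ for
which $u=\sum_{j,\xi}\sigma_{j,\xi}u_{j,\xi}$ is orthogonal to
$h_1,\dots,h_{d-1}$, that is, $u=P_du$. Let $\bm H\in\h_{\bm S}$ be the channel
whose $m$-th row has the spreading functions
\[
  \eta_{mn}=\sum_{j:\,n(j)=n}\psi_j\sum_\xi\sigma_{j,\xi}\,e_\xi,
  \qquad n=1,\dots,N,
\]
and whose other rows vanish. The $e_\xi$, $\xi\in s^{-1}\Z^2$, are orthogonal on
each $Q_j$, so
\[
  \|\bm H\|_{HS}^2\ge\sum_{j=1}^J\iint_{Q_j}
  \Big|\sum_\xi\sigma_{j,\xi}\,e_\xi\Big|^2=s^2 .
\]
On the other hand $(\bm H\bm f)_m=u$, so \eqref{eq:tail} and the Cauchy--Schwarz
inequality give
\[
  \|\bm H\bm f\|_{L^2}=\|P_du\|_{L^2}
  \le\sqrt d\;\max_{j,\xi}\|P_du_{j,\xi}\|_{L^2}=O(R^{-1}).
\]
Letting $R\to\infty$, we see that no $A>0$ satisfies
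$A\|\bm H\|_{HS}\le\|\bm H\bm f\|_{L^2}$ on $\h_{\bm S}$.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{lemma:kernel}]
By definition, $\langle T_tM_\nu f,g\rangle$ is the value of $f$ on the function
$y\mapsto e^{2\pi i\nu y}\,\overline{g(y+t)}$.

(a) The right hand side of \eqref{eq:weak} is
\[
  \iint\eta(t,\nu)\sum_kc_k\,e^{2\pi i\nu k/K}\,\overline{g(t+k/K)}\,d\nu\,dt .
\]
It converges absolutely, since $\eta\in L^1(\R^2)$ and $\sum_k|g(t+k/K)|$ is
bounded. Substituting $x=t+k/K$ in the $k$-th term turns it into
$\int\sum_kc_k\,\kappa_\eta(x,k/K)\,\overline{g(x)}\,dx$.

(b) The map $\eta\mapsto\kappa_\eta$ is a partial inverse Fourier transform
followed by a linear change of variables, so it is continuous on $\Sc(\R^2)$. For
$\kappa\in\Sc(\R^2)$ we have
\[
  x^\alpha\partial_x^\beta\,f(\kappa(x,\cdot))
  =f\big(x^\alpha\partial_x^\beta\kappa(x,\cdot)\big),
\]
and since $f$ is tempered, this is bounded uniformly in $x$ by a constant times a
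finite sum of Schwartz seminorms of $\kappa$. Hence
$\kappa\mapsto f(\kappa(x,\cdot))$ is continuous from $\Sc(\R^2)$ to $\Sc(\R)$.
Finally,
\[
  \iint\eta(t,\nu)\,e^{2\pi i\nu y}\,\overline{g(y+t)}\,d\nu\,dt
  =\int\kappa_\eta(x,y)\,\overline{g(x)}\,dx .
\]
As functions of $y$, both integrals converge in $\Sc(\R)$, so we may apply $f$
under the integral signs. This gives
$\langle H_\eta f,g\rangle=\int f(\kappa_\eta(x,\cdot))\,\overline{g(x)}\,dx$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB15} C.~Aubel and H.~B\"olcskei.
Density criteria for the identification of linear time-varying systems.
arXiv:1504.05036, 2015.

\bibitem{Bel69} P.~A. Bello.
Measurement of random time-variant linear channels.
\emph{IEEE Trans. Inform. Theory}, 15:469--475, 1969.

\bibitem{Dau88} I.~Daubechies.
Time-frequency localization operators: a geometric phase space approach.
\emph{IEEE Trans. Inform. Theory}, 34:605--612, 1988.

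\bibitem{Fol89} G.~B. Folland.
\emph{Harmonic Analysis in Phase Space}. Princeton University Press, 1989.

\bibitem{HRT96} C.~Heil, J.~Ramanathan, and P.~Topiwala.
Linear independence of time-frequency translates.
\emph{Proc. Amer. Math. Soc.}, 124:2787--2795, 1996.

\bibitem{Kai62} T.~Kailath.
Measurements on time-variant communication channels.
\emph{IRE Trans. Inform. Theory}, 8:229--236, 1962.

\bibitem{KP05} W.~Kozek and G.~E. Pfander.
Identification of operators with bandlimited symbols.
\emph{SIAM J. Math. Anal.}, 37:867--888, 2005.

\bibitem{Lan67} H.~J. Landau.
Necessary density conditions for sampling and interpolation of certain entire
functions. \emph{Acta Math.}, 117:37--52, 1967.

\bibitem{LPW05} J.~Lawrence, G.~E. Pfander, and D.~Walnut.
Linear independence of Gabor systems in finite dimensional vector spaces.
\emph{J. Fourier Anal. Appl.}, 11:715--726, 2005.

\bibitem{Li26} D.~Li.
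Explicit full-spark Gabor windows with quantitative phase retrieval.
arXiv:2609.09614, 2026.

\bibitem{Mal15} R.-D. Malikiosis.
A note on Gabor frames in finite dimensions.
\emph{Appl. Comput. Harmon. Anal.}, 38:318--330, 2015. arXiv:1304.7709.

\bibitem{Pfa08} G.~E. Pfander.
Measurement of time-varying multiple-input multiple-output channels.
\emph{Appl. Comput. Harmon. Anal.}, 24:393--401, 2008. arXiv:0705.1914.

\bibitem{Pfa13} G.~E. Pfander.
Sampling of operators.
\emph{J. Fourier Anal. Appl.}, 19:612--650, 2013. arXiv:1010.6165.

\bibitem{PW06} G.~E. Pfander and D.~Walnut.
Measurement of time-variant linear channels.
\emph{IEEE Trans. Inform. Theory}, 52:4808--4820, 2006.

\bibitem{PW16} G.~E. Pfander and D.~Walnut.
Sampling and reconstruction of operators.
\emph{IEEE Trans. Inform. Theory}, 62:435--458, 2016. arXiv:1503.00628.

\bibitem{RS95} J.~Ramanathan and T.~Steger.
Incompleteness of sparse coherent states.
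\emph{Appl. Comput. Harmon. Anal.}, 2:148--153, 1995.

\bibitem{WPK15} D.~Walnut, G.~E. Pfander, and T.~Kailath.
Cornerstones of sampling of operator theory.
In \emph{Excursions in Harmonic Analysis, Volume 4}, pages 291--333. Springer,
2015. arXiv:1502.03451.

\end{thebibliography}

\end{document}
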